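\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\makeatletter
\let\c@equation\c@theorem
\makeatother

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
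\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Vect}{{\sf Vec}_{\kk}}

\begin{document}

\title[Filtered deformations of Frobenius algebras]{Filtered deformations of Frobenius algebras\\ in abelian monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any abelian monoidal category with right exact tensor product, an $\N$-filtered algebra is Frobenius whenever its associated graded algebra is. This removes the connectedness, finiteness, and rigidity hypotheses from a theorem of Walton and Yadav, and answers their question on the non-connected case. The proof combines a normal form for Frobenius forms on graded algebras with a five lemma for pairings. The statement fails for non-monic filtrations, and it holds for finite $\mathbb{Z}$-filtrations in a finite tensor category precisely when the category is semisimple. As an application, we lift the Frobenius property for extensions of algebras in monoidal categories.
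\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

This article concerns the passage of the Frobenius property from an associated graded algebra to a filtered algebra in a monoidal category $(\C,\otimes,\unit)$. Unless we say otherwise, a filtration of an algebra $A$ is an exhaustive chain of subobjects $F_0\subseteq F_1\subseteq\cdots$ compatible with the algebra structure. It is \emph{connected} if $F_0=\unit$, and \emph{finite} if $F_n=A$ for some $n$. Bongale showed that a finite-dimensional, connected, filtered algebra over a field $\kk$ is Frobenius if $\gr(A)$ is \cite{Bon1}. Walton and Yadav carried this over to monoidal categories.

\begin{theorem}\cite[Theorem~1.2]{WY}\label{thm:WY}
Suppose that $\C$ is abelian and rigid, and that the filtration of $A$ is connected and finite. If $\gr(A)$ is Frobenius, then $A$ is Frobenius.
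\end{theorem}

As they point out, Bongale later removed connectedness for ordinary algebras \cite{Bon2}, and they ask whether the same can be done in $\C$ \cite[Section~6.3]{WY}. We show that it can, and that rigidity and finiteness can be removed as well. The only condition left on $\otimes$ is right exactness, which is what one uses to define the product of $\gr(A)$.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $\C$ be an abelian monoidal category with $\otimes$ right exact in each variable, and let $A$ be a filtered algebra in $\C$. If $\gr(A)$ is a Frobenius algebra in $\C$, then $A$ is a Frobenius algebra in $\C$.
\end{theorem}

For an infinite filtration, saying that $\gr(A)$ is an algebra in $\C$ includes that the coproduct $\coprod_i F_i/F_{i-1}$ exists and is preserved by tensoring [Definition~\ref{def:filt}]. The Frobenius structure on $\gr(A)$ need not respect the grading. We assume neither linearity over a field nor a Krull--Schmidt property, and we do not assume that $A$ has a dual.

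\smallskip

In \cite{WY}, the Frobenius form of $A$ is the projection onto the top graded piece. Without connectedness this is not available, since $\gr(A)$ may have no homogeneous Frobenius form [Example~\ref{ex:matrix}]. In Section~\ref{sec:graded} we show instead that a Frobenius graded algebra $B$ has idempotents $e_d$ of degree zero and a Frobenius form that is homogeneous on each $e_dB$, where it is supported in the top degree $d$ [Proposition~\ref{prop:graded}]. For graded algebras over a field and for graded Artinian rings, related descriptions are obtained from indecomposable projective modules; see \cite{AS,DNN}. Our idempotents are read off directly from an arbitrary Frobenius form.

The resulting form lifts to $A$, and we prove that the lift is nondegenerate in Section~\ref{sec:main} by using a five lemma for pairings [Lemma~\ref{lem:five}]. That lemma is a relative of the known principle that extensions of rigid objects are rigid; see \cite[Appendix~C]{CS} and the references there. It needs neither internal Homs nor flat objects.

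\smallskip

Two features of the filtration remain in Theorem~\ref{thm:main-intro}: it consists of subobjects, and it starts in degree zero. The first cannot be dropped, even for vector spaces [Example~\ref{ex:nonmonic}]. For the second, we have the following result.

\begin{proposition}[Proposition~\ref{prop:negative}]
A finite tensor category is semisimple if and only if Theorem~\ref{thm:main-intro} holds in it for all finite $\mathbb{Z}$-indexed filtrations.
\end{proposition}

Finally, Theorem~\ref{thm:main-intro} applies to categories of modules and bimodules, which are seldom rigid. Launois and Topley proved transfer results for free-filtered Frobenius extensions of $\kk$-algebras \cite{LT}, and a categorical analogue is requested in \cite[Section~6.3]{WY}. In Section~\ref{sec:ext} we give one for the passage from graded to filtered extensions, with no freeness or homogeneity assumption.

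\begin{theorem}[Theorem~\ref{thm:ext}]
Let $S\to A$ be a morphism of filtered algebras in $\C$ such that $\gr(S)\to\gr(A)$ is a Frobenius extension. Then $S\to A$ is a Frobenius extension if either
\begin{enumerate}[(a),font=\upshape]
\item $S=F_0S$; or
\item $\C$ is a braided Grothendieck category, $\otimes$ preserves colimits in each variable, and $S$ is commutative and central in $A$.
\end{enumerate}
\end{theorem}

Without a condition of this kind, the conclusion is false [Example~\ref{ex:noncentral}].

\section{Pairings and decompositions in monoidal categories}\label{sec:prelim}

In this section, we fix terminology [Section~\ref{sec:terms}], prove the five lemma for pairings [Section~\ref{sec:five}], and collect two facts on infinite direct sums [Section~\ref{sec:decomp}].

\begin{hypothesis}\label{hyp}
Throughout, $\C$ is an abelian monoidal category in which $\otimes$ is additive and right exact in each variable. We suppress the associativity and unit constraints, and write $X$ for $\id_X$ in tensor products of morphisms.
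\end{hypothesis}

\subsection{Preliminaries}\label{sec:terms}

We call a coproduct \emph{stable} if it is preserved by $U\otimes-\otimes V$ for all $U,V\in\C$. Finite coproducts are stable. If $\C$ is rigid, or just closed on both sides, then every coproduct that exists is stable. For subobjects $X'\subseteq X$ and $Y'\subseteq Y$, \emph{restricting} to $X'\otimes Y'$ means composing with $X'\otimes Y'\to X\otimes Y$, which need not be monic.

\begin{notation}[$\Gamma(A)$, $\ell_x$, $r_x$]
Take an algebra $(A,m,u)$ in $\C$. The group $\Gamma(A):=\Hom(\unit,A)$ is a ring with product $xy=m(x\otimes y)$ and identity $u$. An element $x\in\Gamma(A)$ acts on each left $A$-module $M$ by a morphism $\ell_x:M\to M$ in $\C$, and on each right $A$-module $N$ by a morphism $r_x:N\to N$. For an idempotent $e$, we denote the images of $\ell_e$ and $r_e$ by $eM$ and $Ne$. For subobjects $X,Y\subseteq A$, the image of $X\otimes Y$ under $m$ is denoted by $X\cdot Y$.
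\end{notation}

\begin{definition}[$F_i$, $\pr_i$, $\gr(A)$]\label{def:filt}
A \emph{filtered algebra} is an algebra $A$ with subobjects $F_0\subseteq F_1\subseteq\cdots$ such that $u$ factors through $F_0$, such that $F_i\cdot F_j\subseteq F_{i+j}$, and such that no proper subobject of $A$ contains every $F_i$. Put $F_i=0$ for $i<0$, and let $\pr_i:F_i\to B_i:=F_i/F_{i-1}$ be the quotient map. By right exactness, $m$ induces morphisms $B_i\otimes B_j\to B_{i+j}$. If $\coprod_{i\in\N}B_i$ exists and is stable, these make it an algebra in $\C$, denoted by $\gr(A)$. Any hypothesis on $\gr(A)$ includes this condition, which is automatic for finite filtrations.
\end{definition}

\begin{definition}
A pairing $p:X\otimes Y\to\unit$ is \emph{nondegenerate} if there is a \emph{copairing} $q:\unit\to Y\otimes X$ with
\[
(p\otimes X)(X\otimes q)=\id_X,\qquad (Y\otimes p)(q\otimes Y)=\id_Y.
\]
A \emph{Frobenius form} on an algebra $A$ is a morphism $\ep:A\to\unit$ such that $\ep m$ is nondegenerate. An algebra is \emph{Frobenius} if it has a Frobenius form.
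\end{definition}

In any monoidal category, this is equivalent to the definition by a compatible coalgebra structure $(\Delta,\ep)$ used in \cite{WY}. One passes between the two by $q=\Delta u$ and $\Delta=(m\otimes A)(A\otimes q)$; see \cite{Street} and \cite[Proposition~8]{FS}.

\begin{notation}[$\Phi$, $\Psi$]
For a pairing $p:X\otimes Y\to\unit$ and $U,V\in\C$, define
\begin{align*}
\Phi&:\Hom(U,Y\otimes V)\to\Hom(X\otimes U,V), & f&\mapsto(p\otimes V)(X\otimes f),\\
\Psi&:\Hom(U,V\otimes X)\to\Hom(U\otimes Y,V), & f&\mapsto(V\otimes p)(f\otimes Y).
\end{align*}
\end{notation}

The next facts are standard.

\begin{lemma}\label{lem:pairing}
A pairing $p$ is nondegenerate if and only if $\Phi$ is bijective for all $U,V$. In this case, the following statements hold.
\begin{enumerate}[(a),font=\upshape]
\item $\Psi$ is bijective for all $U,V$. In particular, $x:U\to X$ is determined by $p(x\otimes Y)$.
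\item For $b\in\End(Y)$, the morphism $b^\dagger:=(p\otimes X)(X\otimes b\otimes X)(X\otimes q)$ is the unique endomorphism of $X$ with $p(b^\dagger\otimes Y)=p(X\otimes b)$. Moreover, $(bc)^\dagger=c^\dagger b^\dagger$.
\item If $b$ is idempotent, then $p$ restricts to a nondegenerate pairing $b^\dagger X\otimes bY\to\unit$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a copairing $q$, the inverses of $\Phi$ and $\Psi$ are $g\mapsto(Y\otimes g)(q\otimes U)$ and $g\mapsto(g\otimes X)(U\otimes q)$. Conversely, if $\Phi$ is always bijective, put $q=\Phi^{-1}(\id_X)$. The first copairing identity then holds by definition, and the second holds because $\Phi$ sends both of its sides to $p$. Part (b) follows from the copairing identities and (a). Finally,
\begin{equation}\label{eq:intertwine}
\Phi((b\otimes V)f)=\Phi(f)(b^\dagger\otimes U),\qquad \Psi((V\otimes b^\dagger)f)=\Psi(f)(U\otimes b).
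\end{equation}
So for $b$ idempotent, $\Phi$ restricts to a bijection $\Hom(U,bY\otimes V)\to\Hom(b^\dagger X\otimes U,V)$, which gives (c).
\end{proof}

\subsection{A five lemma for pairings}\label{sec:five}

\begin{lemma}\label{lem:five}
Take exact sequences
\[
X'\xrightarrow{a}X\xrightarrow{a'}X''\to0,\qquad Y'\xrightarrow{b}Y\xrightarrow{b'}Y''\to0,
\]
and pairings $p:X\otimes Y\to\unit$, $\;p_1:X'\otimes Y''\to\unit$, $\;p_2:X''\otimes Y'\to\unit$ such that
\[
p(a\otimes Y)=p_1(X'\otimes b'),\qquad p(X\otimes b)=p_2(a'\otimes Y').
\]
If $p_1$ and $p_2$ are nondegenerate, then so is $p$.
\end{lemma}

\begin{proof}
Let $\Phi,\Phi_1,\Phi_2$ be the maps attached to $p,p_1,p_2$. Whenever the composites make sense,
\[
\Phi(f)(a\otimes U)=\Phi_1((b'\otimes V)f),\quad
\Phi((b\otimes V)f')=\Phi_2(f')(a'\otimes U),\quad
\Phi(fh)=\Phi(f)(X\otimes h).
\]
We show that $\Phi$ is bijective. We use that both sequences stay exact after tensoring, and that epimorphisms are preserved by tensoring and by pullback.

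Suppose that $\Phi(f)=0$. Then $(b'\otimes V)f=0$, as $\Phi_1$ is injective. So $f$ factors through the image of $b\otimes V$. By pulling back, we get an epimorphism $h:U'\to U$ and a morphism $f':U'\to Y'\otimes V$ with $fh=(b\otimes V)f'$. Now $\Phi_2(f')(a'\otimes U')=\Phi(fh)=0$. Hence $\Phi_2(f')=0$, so $f'=0$, and so $f=0$. Thus $\Phi$ is injective for all $U,V$.

Next, take $g:X\otimes U\to V$, and put $f''=\Phi_1^{-1}(g(a\otimes U))$. As $b'\otimes V$ is epic, there are an epimorphism $h:U'\to U$ and a morphism $f_1:U'\to Y\otimes V$ with $(b'\otimes V)f_1=f''h$. Then
\[
\big(g(X\otimes h)-\Phi(f_1)\big)(a\otimes U')=\Phi_1(f'')(X'\otimes h)-\Phi_1(f''h)=0.
\]
Therefore $g(X\otimes h)-\Phi(f_1)$ factors through $a'\otimes U'$, and it equals $\Phi_2(f')(a'\otimes U')$ for some $f':U'\to Y'\otimes V$. So $f_2:=f_1+(b\otimes V)f'$ satisfies $\Phi(f_2)=g(X\otimes h)$. If $k$ is the kernel of $h$, then $\Phi(f_2k)=0$, and so $f_2k=0$ by injectivity. Thus $f_2=fh$ for some $f:U\to Y\otimes V$. Since $X\otimes h$ is epic, we get $\Phi(f)=g$.
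\end{proof}

\subsection{Decompositions}\label{sec:decomp}

The lemmas of this part are needed only for infinite filtrations. They take the place of any exactness assumption on infinite coproducts in $\C$.

\begin{definition}
A family $(\sigma_d)_{d\in\N}$ of orthogonal idempotent endomorphisms of $Z$ is a \emph{coproduct decomposition} if the inclusions $\sigma_dZ\to Z$ form a stable coproduct. It is a \emph{product decomposition} if the projections $Z\to\sigma_dZ$ form a product, and a \emph{decomposition} if both conditions hold.
\end{definition}

If almost all $\sigma_d$ vanish, each condition just says that $\sum_d\sigma_d=\id_Z$. In general, the $\sigma_d$ are jointly epic for a coproduct decomposition, and jointly monic for a product decomposition.

\begin{lemma}\label{lem:retract}
Let $(\tau_d)$ and $(\sigma_d)$ be orthogonal idempotent endomorphisms of $T$ and $Z$, respectively. Let $t:T\to Z$ be a split epimorphism with $t\tau_d=\sigma_dt$ for all $d$.
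\begin{enumerate}[(a),font=\upshape]
\item Suppose that $t$ has a section $s$ with $\tau_ds=s\sigma_d$ for all $d$. If $(\tau_d)$ is a coproduct (resp., product) decomposition, then so is $(\sigma_d)$.
\item If $(\tau_d)$ is a decomposition, then so is $(\sigma_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\Hom(U\otimes Z\otimes V,W)\to\prod_d\Hom(U\otimes\sigma_dZ\otimes V,W)$ is a retract of the corresponding map for $T$, and a retract of a bijection is a bijection. The same applies to $\Hom(W,Z)\to\prod_d\Hom(W,\sigma_dZ)$.

(b) Choose any section $s_0$ of $t$. Using the product, define $s:Z\to T$ by $\tau_ds=\tau_ds_0\sigma_d$. Then $s\sigma_c=\tau_cs$, as one sees by composing with each $\tau_d$. Also $ts\sigma_c=t\tau_cs_0\sigma_c=\sigma_c$. The $\sigma_c$ are jointly epic because $\sigma_ct=t\tau_c$. So $ts=\id_Z$, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:dual}
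Let $p:X\otimes Y\to\unit$ be nondegenerate, and let $(\pi_d)$ be a coproduct decomposition of $Y$. Then $(\pi_d^\dagger)$ is a coproduct decomposition of $X$. Moreover, for every $V\in\C$, the families $(V\otimes\pi_d^\dagger)$ and $(\pi_d\otimes V)$ are product decompositions of $V\otimes X$ and $Y\otimes V$.
\end{lemma}

\begin{proof}
The $\pi_d^\dagger$ are orthogonal idempotents by Lemma~\ref{lem:pairing}(b). By stability, $\Hom(U\otimes Y,V)=\prod_d\Hom(U\otimes\pi_dY,V)$. Transporting this along $\Psi$ with \eqref{eq:intertwine} gives the claim on $V\otimes X$. In particular, the $\pi_d^\dagger$ are jointly monic.

Now $T:=X\otimes Y\otimes X$ has the coproduct decomposition $\tau_d:=X\otimes\pi_d\otimes X$. Put $\omega_d=\pi_d^\dagger\otimes\pi_d\otimes\pi_d^\dagger$, and define $\omega\in\End(T)$ by $\omega\tau_d=\omega_d$. Checking on each summand gives
\[
\tau_c\,\omega=\omega\,(\pi_c^\dagger\otimes Y\otimes X)=(X\otimes Y\otimes\pi_c^\dagger)\,\omega=\omega_c.
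\]
So $s:=\omega(X\otimes q)$ and $t:=(p\otimes X)\omega$ satisfy
\[
\tau_cs=\omega_c(X\otimes q)=s\pi_c^\dagger,\qquad t\tau_c=(p\otimes X)\omega_c=\pi_c^\dagger t.
\]
Further, $\pi_c^\dagger ts=(p\otimes X)\omega_c(X\otimes q)=(\pi_c^\dagger)^3=\pi_c^\dagger$, by the formula in Lemma~\ref{lem:pairing}(b). Hence $ts=\id_X$, and $(\pi_d^\dagger)$ is a coproduct decomposition by Lemma~\ref{lem:retract}(a).

Finally, we now have $\Hom(X\otimes U,V)=\prod_d\Hom(\pi_d^\dagger X\otimes U,V)$. Transporting this along $\Phi$ gives the claim on $Y\otimes V$.
\end{proof}

\section{Frobenius graded algebras}\label{sec:graded}

In this section, $B=\coprod_{i\in\N}B_i$ is a graded algebra in $\C$. That is, the coproduct is stable, $u$ factors through $B_0$, and $B_i\cdot B_j\subseteq B_{i+j}$.

\begin{notation}[$R$, $\rho$, $\iota_i$, $\pi_i$]
Put $R=B_0$, and let $\rho:B\to R$ be the projection, which is an algebra morphism. Let $\iota_i:B_i\to B$ be the inclusion, and let $\pi_i\in\End(B)$ be the projector onto $B_i$. We regard $\Gamma(R)$ as a subring of $\Gamma(B)$.
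\end{notation}

\begin{proposition}\label{prop:graded}
If $B$ is Frobenius, then there are orthogonal idempotents $(e_d)_{d\in\N}$ in $\Gamma(R)$ and a Frobenius form $\mu$ on $B$ with the following properties.
\begin{enumerate}[(a),font=\upshape]
\item $\mu\,\ell_{e_d}=\mu\,\pi_d$ for all $d$. In particular, $e_d=0$ if $B_d=0$.
\item $e_dB_i=0$ for $i>d$.
\item For each $j\in\N$, the pairing $\mu m$ restricts to a nondegenerate pairing $B^{[j]}\otimes B_j\to\unit$, where $B^{[j]}$ is the right $R$-submodule $\sum_ie_{i+j}B_i$ of $B$.
\item There is a subalgebra $E\subseteq R$ containing the $e_d$ as central elements, such that $(\ell_{e_d})$ is a decomposition of every left $E$-module and $(r_{e_d})$ is a decomposition of every right $E$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a Frobenius form $\lambda$ on $B$, and take adjoints with respect to $p=\lambda m$. Apply Lemma~\ref{lem:dual} to $(\pi_d)$, and then to $(\pi_d^\dagger)$. We find that $(\pi_d)$ is a decomposition of $B$, and that $(\pi_d^\dagger\otimes V)$ and $(V\otimes\pi_d^\dagger)$ are decompositions of $B\otimes V$ and $V\otimes B$, for all $V$.

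\smallskip

\emph{Step 1: the idempotents.} Put $u_d=\pi_d^\dagger u\in\Gamma(B)$, so that $p(u_d\otimes B)=\lambda\pi_d$. As $m$ is graded, $m(\iota_i\otimes\pi_d)=\pi_{d+i}\,m(\iota_i\otimes B)$. Hence
\[
p(\pi_d^\dagger\iota_i\otimes B)=\lambda\pi_{d+i}\,m(\iota_i\otimes B)=p\big(u_{d+i}\otimes m(\iota_i\otimes B)\big)=p(\ell_{u_{d+i}}\iota_i\otimes B),
\]
where the last equality is associativity. By Lemma~\ref{lem:pairing}(a),
\begin{equation}\label{eq:adjoint}
\pi_d^\dagger\,\iota_i=\ell_{u_{d+i}}\,\iota_i.
\end{equation}
Define $e_d:=\rho u_d\in\Gamma(R)$. Since $\rho$ is multiplicative and $\rho\iota_i=0$ for $i>0$, equation \eqref{eq:adjoint} yields
\begin{equation}\label{eq:rho}
\rho\,\pi_d^\dagger=\ell_{e_d}\,\rho.
\end{equation}
As $\rho$ is epic, the $\ell_{e_d}$ are orthogonal idempotent endomorphisms of $R$. So the $e_d$ are orthogonal idempotents of $\Gamma(R)$. As $\rho$ is split, $(\ell_{e_d})$ is a decomposition of $R$ by Lemma~\ref{lem:retract}(b).

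\smallskip

\emph{Step 2: the form.} Define $\mu:B\to\unit$ by $\mu\iota_i=\lambda\ell_{e_i}\iota_i$. By Lemma~\ref{lem:pairing}(a), we have $\mu=p(w\otimes B)$ for some $w\in\Gamma(B)$. Since $\ell_{e_d}$ preserves degrees,
\[
p(\pi_d^\dagger w\otimes B)=\mu\pi_d=\lambda\pi_d\ell_{e_d}=p(u_de_d\otimes B).
\]
So $\pi_d^\dagger w=u_de_d$. Applying $\rho$ and \eqref{eq:rho}, we get $\ell_{e_d}\rho w=e_d=\ell_{e_d}u$ for all $d$. The $\ell_{e_d}$ are jointly monic on $R$, so $\rho w=u$.

Because $(\pi_d)$ is a product decomposition, $\Gamma(B)=\prod_i\Hom(\unit,B_i)$. Its multiplication is that of formal power series, since $\pi_nm=\sum_{i+j=n}m(\pi_i\otimes\pi_j)$. The constant term of $w$ is $u$, so $w$ is invertible. Thus $\mu m=p(\ell_w\otimes B)$ with $\ell_w$ an automorphism of $B$, and $\mu$ is a Frobenius form.

\smallskip

\emph{Step 3: parts (a), (b), (c).} We have $\mu\ell_{e_d}\iota_i=\lambda\ell_{e_i}\ell_{e_d}\iota_i=\delta_{i,d}\,\mu\iota_i$. This is the identity in (a), and the second claim of (a) follows by Lemma~\ref{lem:pairing}(a). For $i>d$, we get
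\[
\mu m(\ell_{e_d}\iota_i\otimes B)=\mu\pi_d\,m(\iota_i\otimes B)=0,
\]
so $\ell_{e_d}\iota_i=0$. This is (b). Next, let $\kappa_j$ be the adjoint of $\pi_j$ with respect to $\mu m$. By (a), $\kappa_ju=e_j$. Equation \eqref{eq:adjoint} holds for any Frobenius form, and for $\mu$ it reads $\kappa_j\iota_i=\ell_{e_{i+j}}\iota_i$. So $\kappa_j$ is right $R$-linear with image $B^{[j]}$, and (c) follows from Lemma~\ref{lem:pairing}(c).

\smallskip

\emph{Step 4: part (d).} Using the decomposition of $R$ from Step~1, define $D\in\End(R)$ by $D\ell_{e_d}=\ell_{e_d}r_{e_d}$. Checking on each summand gives
\begin{equation}\label{eq:D}
D\,\ell_{e_c}=\ell_{e_c}D=r_{e_c}D=\ell_{e_c}r_{e_c}.
\end{equation}
In particular, $\ell_{e_c}Du=\ell_{e_c}u$ for all $c$, so $Du=u$. Let $E=\sum_de_dRe_d$ be the image of $D$. The morphism $m(D\otimes D)$ kills the summand $e_cR\otimes e_dR$ of $R\otimes R$ if $c\neq d$, and maps it into $e_dRe_d$ if $c=d$. So $E$ is a subalgebra. It contains the $e_d$, and they are central in $E$ by \eqref{eq:D}.

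For a left $E$-module $M$, let $t:B\otimes M\to M$ be $D\rho\otimes M$ followed by the action. Then $u\otimes M$ is a section of $t$, and $t(\pi_d^\dagger\otimes M)=\ell_{e_d}t$ by \eqref{eq:rho} and \eqref{eq:D}. For a right $E$-module $N$, let $t':N\otimes B\to N$ be $N\otimes D\rho$ followed by the action. Then $N\otimes u$ is a section of $t'$, and $t'(N\otimes\pi_d^\dagger)=r_{e_d}t'$ by the same equations. In both cases, Lemma~\ref{lem:retract}(b) completes the proof.
\end{proof}

\section{Filtered Frobenius algebras}\label{sec:main}

We prove the main theorem in Section~\ref{sec:proof}, and examine its hypotheses in Section~\ref{sec:sharp}.

\subsection{Main result}\label{sec:proof}

\begin{theorem}\label{thm:main}
Let $\C$ satisfy Hypothesis~\ref{hyp}, and let $A$ be a filtered algebra in $\C$. If $B=\gr(A)$ is Frobenius, then $A$ is Frobenius.

More precisely, take $(e_d)$ and $\mu$ as in Proposition~\ref{prop:graded}. Then $A=\coprod_de_dF_d$, and the morphism $\ep:A\to\unit$ given on $e_dF_d$ by $\mu\,\pr_d$ is a Frobenius form.
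\end{theorem}

\begin{proof}
Note that $R=F_0$ is a subalgebra of $A$, that each $F_i$ is an $R$-subbimodule of $A$, and that $\pr_i$ is an $R$-bimodule map. Take $E\subseteq R$ as in Proposition~\ref{prop:graded}(d). By Proposition~\ref{prop:graded}(b), we have $e_dF_i=e_dF_{i-1}$ for $i>d$. So the preimage of $F_d$ under $\ell_{e_d}:A\to A$ contains every $F_i$, and therefore equals $A$. Thus
\begin{equation}\label{eq:top}
e_dA=e_dF_d,
\end{equation}
and $A=\coprod_de_dF_d$ by Proposition~\ref{prop:graded}(d). Put $P=\ep m$. We must show that $P$ is nondegenerate.

\smallskip

\emph{Step 1: a second filtration.} We construct $(E,R)$-subbimodules $A=G^0\supseteq G^1\supseteq\cdots$ with
\begin{equation}\label{eq:G}
e_cG^j=e_cF_{c-j}\qquad\text{for all }c,j\in\N.
\end{equation}
For $j=0$, this is \eqref{eq:top}. Suppose that $G^j$ is given. It is a left $E$-module, so it is the stable coproduct of the $e_cF_{c-j}$. Define
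\[
\theta_j:G^j\to B\qquad\text{by}\qquad\theta_j=\pr_{c-j}\ \text{ on }\ e_cF_{c-j}.
\]
As $e_c$ is central in $E$, each summand is an $(E,R)$-subbimodule. By stability, $\theta_j$ is then an $(E,R)$-bimodule map. Its image is $\sum_ce_cB_{c-j}=B^{[j]}$. Let $G^{j+1}$ be its kernel. Then $e_cG^{j+1}=e_cF_{c-j}\cap F_{c-j-1}=e_cF_{c-j-1}$, as required. Note that $\ep=\mu\theta_0$, and that $\theta_j$ induces an isomorphism $G^j/G^{j+1}\cong B^{[j]}$ of right $R$-modules.

\smallskip

\emph{Step 2: duals of the $F_j$.} We claim that
\begin{equation}\label{eq:symbol}
P|_{G^j\otimes F_j}=\mu\,m_B(\theta_j\otimes\pr_j).
\end{equation}
It suffices to check this on each summand $e_cF_{c-j}\otimes F_j$. Multiplication sends this summand into $e_cF_c$, where $\ep=\mu\,\pr_c$. Also $\pr_c\,m=m_B(\pr_{c-j}\otimes\pr_j)$ on $F_{c-j}\otimes F_j$, by the definition of $m_B$. This proves \eqref{eq:symbol}.

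In particular, $P$ vanishes on $G^{j+1}\otimes F_j$. So it induces pairings
\[
P_j:A/G^{j+1}\otimes F_j\to\unit\qquad(j\geq-1).
\]
The pairing $P_{-1}$ is between zero objects, so it is nondegenerate. For $j\geq0$, consider the exact sequences
\[
B^{[j]}\to A/G^{j+1}\to A/G^j\to0,\qquad F_{j-1}\to F_j\to B_j\to0.
\]
Take $p=P_j$ and $p_2=P_{j-1}$, and let $p_1:B^{[j]}\otimes B_j\to\unit$ be the nondegenerate pairing of Proposition~\ref{prop:graded}(c). The first compatibility in Lemma~\ref{lem:five} is \eqref{eq:symbol}, and the second holds because $P_j$ and $P_{j-1}$ are both induced by $P$. By that lemma and induction, every $P_j$ is nondegenerate.

If $F_n=A$ for some $n$, then $e_c=0$ for $c>n$, so $G^{n+1}=0$ by \eqref{eq:G}. Hence $P=P_n$, and the proof is complete for finite filtrations.

\smallskip

\emph{Step 3: the general case.} Fix $d$. By associativity, $r_{e_d}$ is adjoint to $\ell_{e_d}$ for $P_j$, and also for the pairing $B^{[j]}\otimes B_j\to\unit$. By Lemma~\ref{lem:pairing}(c), we get nondegenerate pairings
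\[
(A/G^{d+1})e_d\otimes e_dF_d\to\unit,\qquad B^{[j]}e_d\otimes e_dB_j\to\unit.
\]
For $j>d$ we have $e_dB_j=0$. So $B^{[j]}e_d=0$, that is, $G^je_d=G^{j+1}e_d$. Given $c$, choose $j>\max(c,d)$. Then
\[
e_c(G^{d+1}e_d)=e_c(G^je_d)\subseteq e_cF_{c-j}=0.
\]
The $\ell_{e_c}$ are jointly monic on $A$, so $G^{d+1}e_d=0$. With \eqref{eq:top}, this shows that $P$ restricts to a nondegenerate pairing $Ae_d\otimes e_dA\to\unit$.

Now take $U,V\in\C$. Apply Proposition~\ref{prop:graded}(d) to the left $E$-module $A\otimes V$ and to the right $E$-module $A$. This gives
\[
\Hom(U,A\otimes V)=\prod_d\Hom(U,e_dA\otimes V),\qquad
\Hom(A\otimes U,V)=\prod_d\Hom(Ae_d\otimes U,V).
\]
Since $P(r_{e_d}\otimes A)=P(A\otimes\ell_{e_d})$, the map $\Phi$ attached to $P$ is the product of the maps attached to the pairings $Ae_d\otimes e_dA\to\unit$. Each of these is bijective. So $P$ is nondegenerate by Lemma~\ref{lem:pairing}.
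\end{proof}

\begin{remark}
In \cite{WY}, a monic filtration is a sequence of monomorphisms $F_i\to F_{i+1}$ with colimit $A$. For an infinite sequence, the maps $F_i\to A$ are not obviously monic, but they are so when $\gr(A)$ is Frobenius. Indeed, $e_dF_i\to e_dF_{i+1}$ is monic, and it is invertible for $i\geq d$ by Proposition~\ref{prop:graded}(b). So $e_dF_i\to e_dA=\operatorname{colim}_ke_dF_k$ is monic, and the $\ell_{e_d}$ are jointly monic on $F_i$ by Proposition~\ref{prop:graded}(d). Thus Theorem~\ref{thm:main} covers all monic filtrations in the sense of \cite{WY}.
\end{remark}

\begin{example}\label{ex:matrix}
Filter $A=\mathrm{Mat}_2(\kk)$ by taking $F_0$ to be the upper triangular matrices and $F_1=A$. In $\gr(A)$, the matrix units $E_{12}$ and $E_{21}$ have degrees $0$ and $1$, and each spans an ideal. So no Frobenius form on $\gr(A)$ is homogeneous. Nevertheless, the sum of the coefficients of $E_{12}$ and $E_{21}$ is a Frobenius form. It gives the non-central idempotents $e_0=E_{11}$ and $e_1=E_{22}$, and the form $\ep(a)=a_{12}+a_{21}$ on $A$.
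\end{example}

\begin{example}
Let $\Vect$ be the category of finite-dimensional $\kk$-vector spaces. In the abelian rigid category $\prod_{n\in\N}\Vect$, filter $A=(\kk[x]/(x^{n+1}-1))_n$ by degree in $x$. This filtration is connected and infinite, $\gr(A)=(\kk[x]/(x^{n+1}))_n$ is Frobenius, and $e_d$ is the identity of the $d$-th factor. Keeping only the factors $n=0,1$ gives a connected Frobenius graded algebra whose top component is not $\unit$. So, when $\unit$ is decomposable, the idempotents $e_d$ are needed even in the setting of Theorem~\ref{thm:WY}.
\end{example}

\subsection{The remaining hypotheses}\label{sec:sharp}

The framework of \cite{WY} also allows non-monic maps $F_{i-1}\to F_i$, with $\gr(A)$ built from their cokernels. Theorem~\ref{thm:main} does not extend to these.

\begin{example}\label{ex:nonmonic}
Let $B=\kk[x,y]/(x^2,y^2)$ and $A=B/(xy)$. Put $F_0=\kk$, $\;F_1=\kk\oplus\kk x\oplus\kk y$, $\;F_2=B$, and $F_i=A$ for $i\geq3$, with the evident maps and with products induced from $B$. The sum of the cokernels is the Frobenius algebra $B$. The colimit is the local algebra $A$, which has two-dimensional socle and so is not Frobenius.
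\end{example}

Next, a \emph{finite $\mathbb{Z}$-filtration} is a chain $(F_i)_{i\in\mathbb{Z}}$ as in Definition~\ref{def:filt}, with $F_i=0$ for $i\ll0$ and $F_i=A$ for $i\gg0$. For finite tensor categories over an algebraically closed field $\kk$, we refer to \cite{EGNO}.

\begin{proposition}\label{prop:negative}
For a finite tensor category $\C$, the following are equivalent.
\begin{enumerate}[(a),font=\upshape]
\item $\C$ is semisimple.
\item Every algebra $A$ in $\C$ with a finite $\mathbb{Z}$-filtration such that $\gr(A)$ is Frobenius is itself Frobenius.
\end{enumerate}
\end{proposition}

\begin{proof}
That (a) implies (b) is the classical openness argument. Split the filtration to identify $A$ with $\gr(A)$ as an object. Write $m=\sum_{k\geq0}m_k$, where $m_k$ lowers degree by $k$, so that $m_0$ is the product of $\gr(A)$. For $z\in\kk^\times$, let $g_z$ act by $z^i$ in degree $i$. Then $g_z^{-1}m(g_z\otimes g_z)=\sum_kz^km_k$. Let $\lambda$ be a Frobenius form for $m_0$. The pairings $\sum_kz^k\lambda m_k$ give a polynomial family of morphisms $A\to A^*$ that is invertible at $z=0$. Since $\End(A)$ is finite-dimensional, it is invertible at some $z\neq0$. Then $\lambda g_z^{-1}$ is a Frobenius form on $A$.

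Conversely, suppose that $\C$ is not semisimple. Then $\unit$ is not projective \cite[Corollary~4.2.13]{EGNO}, so by duality it is not injective. Let $Y$ be the direct sum of one simple object from each isomorphism class. As objects have finite length, there is a nonsplit exact sequence
\[
0\to\unit\xrightarrow{a}J\xrightarrow{b}Y\to0.
\]
Duality permutes the simple objects, so there is a nondegenerate pairing $p:Y\otimes Y\to\unit$. Give $J$ the product $a\,p\,(b\otimes b)$. All triple products vanish, since $ba=0$. So adjoining a unit yields an algebra $A=\unit\oplus J$. Filter it by $F_0=A$, $\;F_{-1}=J$, $\;F_{-2}=a(\unit)$, and $F_{-3}=0$.

Then $\gr(A)=\unit\oplus Y\oplus\unit$. The projection onto degree $-2$ is a Frobenius form: it pairs the two copies of $\unit$ with each other, and pairs $Y$ with itself by $p$. On the other hand, take any $\ep:A\to\unit$. The scalar $\ep a$ is zero, as the sequence does not split. Since $a(\unit)$ is an ideal of $A$, we get $\ep m(a\otimes A)=0$. By Lemma~\ref{lem:pairing}(a), $\ep$ is not a Frobenius form.
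\end{proof}

\section{Application: On Frobenius extensions}\label{sec:ext}

For an algebra $S$ in $\C$, the category ${}_S\C_S$ of $S$-bimodules, with $\otimes_S$, again satisfies Hypothesis~\ref{hyp}.

\begin{definition}
An algebra morphism $S\to A$ is a \emph{Frobenius extension} if $A$ is a Frobenius algebra in ${}_S\C_S$.
\end{definition}

For rings, this is the usual notion \cite{Kad}. We also recall some standard facts for $\C$ braided, with braiding $c$; see, e.g., \cite{Par}. For $S$ commutative, the braiding makes the category $\C_S$ of right modules a full monoidal subcategory of ${}_S\C_S$. An algebra morphism $f:S\to A$ is \emph{central} if $m(f\otimes A)=m(A\otimes f)c_{S,A}$, and then $A$ is an algebra in $\C_S$. Base change along a morphism of commutative algebras is strong monoidal, so it preserves Frobenius algebras.

\begin{theorem}\label{thm:ext}
Let $f:S\to A$ be a filtration-preserving morphism of filtered algebras in $\C$ such that $\gr(S)\to\gr(A)$ is a Frobenius extension. Then $f$ is a Frobenius extension in each of the following cases.
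\begin{enumerate}[(a),font=\upshape]
\item $S=F_0S$.
\item $\C$ is a braided Grothendieck category, $\otimes$ preserves colimits in each variable, $S$ is commutative, and $f$ is central.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\gr(S)=S$, and each $F_iA$ is an $S$-subbimodule. So $A$ is a filtered algebra in ${}_S\C_S$, with associated graded algebra $\gr(A)$. The coproduct defining $\gr(A)$ is stable in ${}_S\C_S$, because $\otimes_S$ is a cokernel and cokernels commute with coproducts. Now apply Theorem~\ref{thm:main} in ${}_S\C_S$.

\smallskip

(b) Write $\bar S=\gr(S)$, $\;\bar A=\gr(A)$, and $K=F_0S=\bar S_0$. Then $\bar S$ is commutative, $\bar S\to\bar A$ is central, and $\bar A$ is Frobenius in $\C_{\bar S}$. By base change along $\bar S\to K$, the graded algebra
\[
Q:=\bar A\otimes_{\bar S}K,\qquad\textstyle Q_d=\bar A_d\big/\sum_{k\geq1}\bar A_{d-k}\cdot\bar S_k,
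\]
is Frobenius in $\C_K$. By base change along $K\to S$, the algebra $Q\otimes_KS$ is Frobenius in $\C_S$.

By centrality, the submodules $N_d:=F_dA\cdot S$ make $A$ a filtered algebra in $\C_S$. The map $F_dA\to N_d/N_{d-1}$ factors through $Q_d$, so it induces an $S$-linear epimorphism
\[
\psi_d:Q_d\otimes_KS\to N_d/N_{d-1}.
\]
Again by centrality, the $\psi_d$ form a morphism of graded algebras in $\C_S$. By Theorem~\ref{thm:main}, applied in $\C_S$, it suffices to show that each $\psi_d$ is monic.

Put $A_{d,n}=\sum_{i\leq d}F_iA\cdot F_{n-i}S\subseteq F_nA$, and let $\bar A_{d,n}=\sum_{i\leq d}\bar A_i\cdot\bar S_{n-i}$ be its image in $\bar A_n$. Multiplication induces the vertical epimorphisms in the commutative diagram
\[
\begin{tikzcd}[column sep=small]
Q_d\otimes_KF_{n-d-1}S\ar[r]\ar[d,"\psi_{d,n-1}"']&Q_d\otimes_KF_{n-d}S\ar[r]\ar[d,"\psi_{d,n}"']&Q_d\otimes_K\bar S_{n-d}\ar[r]\ar[d,"\bar\psi_{d,n}"']&0\\
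A_{d,n-1}/A_{d-1,n-1}\ar[r]&A_{d,n}/A_{d-1,n}\ar[r]&\bar A_{d,n}/\bar A_{d-1,n}\ar[r]&0.
\end{tikzcd}
\]
The top row is exact, and the bottom row is a complex. Since $\bar A$ is self-dual in $\C_{\bar S}$, the functor $\bar A\otimes_{\bar S}-$ is exact. Applying it to the ideals $\bar S_{\geq k}$ gives
\[
Q\otimes_K\bar S_k\;\cong\;(\bar A\cdot\bar S_{\geq k})\big/(\bar A\cdot\bar S_{\geq k+1}).
\]
For $k=n-d\geq0$, the degree $n$ part of this isomorphism is $\bar\psi_{d,n}$. For $n<d$, all terms of the diagram vanish. So $\bar\psi_{d,n}$ is always invertible, and the bottom row is exact in the middle.

It follows that $A_{d,n}\cap F_{n-1}A\subseteq A_{d,n-1}+A_{d-1,n}$. By the modular law and induction on $d$, starting from $A_{-1,n}=0$, we get
\[
A_{d,n}\cap F_{n-1}A=A_{d,n-1}+(A_{d-1,n}\cap F_{n-1}A)=A_{d,n-1}.
\]
Hence $A_{d,n-1}\cap A_{d-1,n}=A_{d-1,n-1}$, so the first map of the bottom row is monic. By the four lemma and induction on $n$, every $\psi_{d,n}$ is monic. Finally, $N_d=\bigcup_nA_{d,n}$, so $\psi_d=\operatorname{colim}_n\psi_{d,n}$. This is monic because filtered colimits in $\C$ are exact.
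\end{proof}

The next example is an instance of the twisting that occurs for enveloping algebras of Lie superalgebras \cite{BF}.

\begin{example}\label{ex:noncentral}
Let $A=\kk\langle h,x\rangle/(x^2,\;hx-xh-x)$ and $S=\kk[h]$, both filtered by degree in $h$. Then $\gr(A)=\kk[h,x]/(x^2)$ is a Frobenius extension of $\gr(S)=\kk[h]$. But any $S$-bimodule map $\ep:A\to S$ satisfies $\ep(x)=h\ep(x)-\ep(x)h=0$, and so kills the nonzero ideal $Sx$. Thus $S\to A$ is not a Frobenius extension.
\end{example}

In this example, $A$ does have a nondegenerate form that is $S$-linear on one side only, which is the kind of form lifted in \cite{LT}. For central $S$, the distinction disappears. Theorem~\ref{thm:ext} does not treat such one-sided forms, nor the filtrations by general ordered groups allowed in \cite{LT}. So we end with the following question.

\begin{question}
Suppose that $\gr(S)\to\gr(A)$ is a Frobenius extension in $\C$, with $S$ neither central nor concentrated in degree zero. When is $S\to A$ a Frobenius extension up to twisting by an invertible $S$-bimodule?
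\end{question}

\begin{thebibliography}{EGNO15}

\bibitem[AS14]{AS}
E.~Andreu Juan and M.~Saor\'in, \emph{Pseudo-Frobenius graded algebras with enough idempotents}, arXiv:1412.6917.

\bibitem[BF93]{BF}
A.~D.~Bell and R.~Farnsteiner, \emph{On the theory of Frobenius extensions and its application to Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{335} (1993), 407--424.

\bibitem[Bon67]{Bon1}
P.~R.~Bongale, \emph{Filtered Frobenius algebras}, Math. Z. \textbf{97} (1967), 320--325.

\bibitem[Bon68]{Bon2}
P.~R.~Bongale, \emph{Filtered Frobenius algebras. II}, J. Algebra \textbf{9} (1968), 79--93.

\bibitem[CS26]{CS}
K.~Coulembier and A.~Sherman, \emph{Absolutely flat algebras in tensor categories}, arXiv:2608.13137.

\bibitem[DNN22]{DNN}
S.~D\u{a}sc\u{a}lescu, C.~N\u{a}st\u{a}sescu, and L.~N\u{a}st\u{a}sescu, \emph{Graded Frobenius rings}, arXiv:2204.07639.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

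\bibitem[FS08]{FS}
J.~Fuchs and C.~Stigner, \emph{On Frobenius algebras in rigid monoidal categories}, Arab. J. Sci. Eng. \textbf{33} (2008), no.~2C, 175--191.

\bibitem[Kad99]{Kad}
L.~Kadison, \emph{New examples of Frobenius extensions}, Univ. Lecture Ser. 14, Amer. Math. Soc., 1999.

\bibitem[LT19]{LT}
S.~Launois and L.~Topley, \emph{Transfer results for Frobenius extensions}, J. Algebra \textbf{524} (2019), 35--58; arXiv:1706.07334.

\bibitem[Par95]{Par}
B.~Pareigis, \emph{On braiding and dyslexia}, J. Algebra \textbf{171} (1995), 413--425.

\bibitem[Str04]{Street}
R.~Street, \emph{Frobenius monads and pseudomonoids}, J. Math. Phys. \textbf{45} (2004), 3930--3948.

\bibitem[WY21]{WY}
C.~Walton and H.~Yadav, \emph{Filtered Frobenius algebras in monoidal categories}, arXiv:2106.01999.

\end{thebibliography}

\end{document}
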